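\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thr}{Theorem}[section]
\newtheorem{lem}[thr]{Lemma}
\theoremstyle{remark}
\newtheorem{nx}{\bf Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Normal families for moving hypersurfaces]{A short proof of the
Dethloff--Thai--Trang normality criterion for meromorphic mappings and moving hypersurfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Dethloff, Thai and Trang on meromorphically normal families of mappings into $\P^N(\C)$ with $2N+1$ moving hypersurfaces which depend on the mapping. The proof needs neither Stoll's compactness theorems nor Eremenko's Picard theorem. Instead of extending a limit mapping across an exceptional set, we normalize the representations by a Weierstrass polynomial and show that they are bounded.
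\end{abstract}

\maketitle

\section{Introduction.}

By Montel's theorem, the meromorphic functions on a plane domain which omit three given values form a normal family. For mappings of several variables one has to allow for points of indeterminacy. In 1974 Fujimoto introduced meromorphic normality for this purpose (see Section 2 for all definitions) and obtained the following criterion.

\medskip
\noindent{\bf Theorem A.} (\cite[Theorem 4.3]{Fu})
{\it Fix hyperplanes $H_1,\dots,H_{2N+1}$ of $\P^N(\C)$ in general position. A family of meromorphic mappings $f$ from a domain $D\subset\C^n$ to $\P^N(\C)$ is meromorphically normal if the $f^{-1}(H_j)$ are divisors whose areas, counting multiplicities, are uniformly bounded on each compact subset of $D$.}
\medskip

This was extended by Tu \cite{Tu} and Mai--Thai--Trang \cite{MTT} for fixed targets, and by Tu--Li \cite{TL} and Quang--Tan \cite{QT} for moving targets. Dethloff, Thai and Trang \cite{DTT} then treated moving hypersurfaces which depend on $f$ and whose degrees are not assumed to be bounded. Their proof combines a long extension lemma for meromorphic convergence \cite[Lemma 3.7]{DTT}, four results of Stoll \cite{S} on limits of divisors and analytic sets, and the following theorem of Eremenko.

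\medskip
\noindent{\bf Theorem B.} (\cite[Theorem 1]{E})
{\it Let $M$ be a projective variety, and take $2m+1$ hypersurfaces of the ambient space, no $m+1$ of which have a common point on $M$. Then every holomorphic mapping $\C\to M$ omitting them is constant.}
\medskip

Later work on related criteria, such as \cite{Da} and \cite{DGL}, also relies on Theorem B. One may therefore ask: {\it is there a direct proof of the criterion of \cite{DTT} which uses only textbook results?} The purpose of this article is to give one. We prove the main theorem of \cite{DTT} with its original hypotheses.

\begin{thr}[{\cite[Theorem 1.1]{DTT}}]\label{T1}
Let $D\subset\C^n$ be a domain, let $q\ge 2N+1$, and let $\mathcal F$ be a family of meromorphic mappings from $D$ to $\P^N(\C)$. To every $f\in\mathcal F$ attach moving hypersurfaces $H_1(f),\dots,H_q(f)$, with defining polynomials $Q_1(f),\dots,Q_q(f)$. Assume the following.

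i) On each compact subset of $D$, the coefficients of the $Q_j(f)$ have a bound independent of $f$. Every sequence $\{f^{(p)}\}$ in $\mathcal F$ admits a point $z_0\in D$ with
$$\inf_p\,\mathcal D\big(Q_1(f^{(p)}),\dots,Q_q(f^{(p)})\big)(z_0)>0.$$

ii) For $1\le j\le N+1$, the area of $f^{-1}(H_j(f))$ on each compact subset of $D$, counting multiplicities, has a bound independent of $f$.

iii) For some closed set $S\subset D$ with $\Lambda^{2n-1}(S)=0$ and for $N+2\le j\le q$, the area of $f^{-1}(H_j(f))$ on each compact subset of $D\setminus S$, ignoring multiplicities, has a bound independent of $f$.

Then $\mathcal F$ is meromorphically normal on $D$.
\end{thr}

The holomorphic version comes out of the same argument.

\begin{thr}[{\cite[Theorem 1.2]{DTT}}]\label{T2}
In Theorem \ref{T1}, suppose that every $f\in\mathcal F$ is holomorphic and that $f^{-1}(H_j(f))$ is empty for $1\le j\le N+1$. Then $\mathcal F$ is holomorphically normal on $D$.
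\end{thr}

\begin{nx}
Theorems 1.3--1.5 of \cite{DTT} concern ramified targets and rest on a theorem of Nochka. They are not considered here.
\end{nx}

We close the introduction with the idea of the proof and its sources. Meromorphic convergence is convergence of suitable representations $F$, so it is enough to bound these and to keep their limit from vanishing identically. Around any point we find a circle near which the mappings of a subsequence omit their targets. Near this circle we prove $\|F\|^d\le C|Q_\ell(F)|$ for one index $\ell\le N+1$, where $d=\deg Q_\ell$. We then choose $F$ so that $Q_\ell(F)$ is a Weierstrass polynomial. Its degree is bounded by ii), so $F$ is bounded near the circle and hence inside it. Since the polynomial is monic, the limit of the $F$ is not zero. This replaces the extension lemma of \cite{DTT}. It also removes the need to know that divisors converge, or that their limit set is analytic.

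The use of the maximum principle on circles avoiding a thin set, and division by a $d$-th root of a unit, already occur in \cite{DTT}, whose plan follows \cite{Fu} and \cite{MTT}. Polydiscs adapted to a divisor are a standard tool, used for a related criterion by Ivashkovich--Neji \cite{IN}. Our Lemma \ref{L1} is a form of \cite[Lemmas 3.5 and 3.6]{DTT}, with a shorter proof. That general position is needed only through the inequality \eqref{gp} is an idea of Eremenko--Sodin \cite{ES}; see also \cite{E}. It sends all the moving targets to fixed coordinate hyperplanes, where Lemma \ref{L2} applies. The proof of that lemma, given in full, is the root extraction argument of Ros \cite{Ro} and Berteloot--Duval \cite{BD} (see also \cite{Du}), with the rescaling of Zalcman \cite{Za} and Brody \cite{Br}.

\section{Basic notions.}

Throughout, $n,N\ge1$, and $B(x,r)$ is an open Euclidean ball. The letter $I$ always denotes a set of exactly $N+1$ indices.

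\subsection{Meromorphic mappings.}
A {\it representation} of a meromorphic mapping $f$ on a connected open set $U$ is a holomorphic mapping $F:U\to\C^{N+1}$, $F\not\equiv0$, with $f=[F]$ wherever both sides are defined. It is {\it admissible} if $F^{-1}(0)$ has codimension at least $2$. Admissible representations exist on every polydisc, by the solvability of the second Cousin problem, and they are unique up to a zero-free holomorphic factor.

\subsection{Moving hypersurfaces.}
A {\it moving hypersurface} $H$ is given by a form
$Q(z)(\omega)=\sum_{|\alpha|=d}a_\alpha(z)\omega^\alpha$
of degree $d\ge1$ in $\omega\in\C^{N+1}$, where the $a_\alpha$ are holomorphic on $D$ and do not all vanish identically. General position is measured by
$$\mathcal D(Q_1,\dots,Q_q)(z)=\prod_{I\subset\{1,\dots,q\}}\ \inf_{\|\omega\|=1}\ \sum_{j\in I}|Q_j(z)(\omega)|^2 .$$

\subsection{Divisors and areas.}
We write $Q(F)$ for the function $z\mapsto Q(z)(F(z))$. The divisor $f^{-1}(H)$ is locally the zero divisor of $Q(F)$, with $F$ admissible. Let $\Lambda^s$ be the $s$-dimensional Hausdorff measure. If a divisor has irreducible components $Y_i$ with multiplicities $n_i$, its {\it area} on $K$ is $\sum n_i\Lambda^{2n-2}(Y_i\cap K)$ when counting multiplicities, and $\sum\Lambda^{2n-2}(Y_i\cap K)$ when ignoring them. If $Q(F)\equiv0$, then $f^{-1}(H)$ is all of $D$ and has infinite area on every ball. Conditions ii) and iii) thus exclude this case.

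\subsection{Normal families.}
A sequence $\{f^{(p)}\}$ {\it converges meromorphically} to $f$ if every point has a neighborhood on which suitable admissible representations of the $f^{(p)}$ converge locally uniformly to a representation of $f$. The limit representation need not be admissible. A family is {\it meromorphically normal} if each of its sequences has a subsequence converging in this sense. A family of holomorphic mappings into a projective space is {\it (holomorphically) normal} if each of its sequences has a locally uniformly convergent subsequence.

\subsection{Standard facts.}
Besides basic theorems such as those of Ascoli, Hurwitz, Liouville and Montel (for bounded families), we use three facts. See \cite[Chapter 3]{CLO} for (a), and \cite{C} for (b) and (c).

(a) Any $N$ forms of positive degree on $\C^{N+1}$ have a nontrivial common zero. For $N+1$ forms of given positive degrees, this happens exactly when their resultant, a polynomial in the coefficients, vanishes.

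(b) (Lelong's inequality.) If $Z$ is an analytic subset of $B(x,r)\subset\C^n$ of pure dimension $n-1$ and $x\in Z$, then $\Lambda^{2n-2}(Z)\ge\kappa r^{2n-2}$, where $\kappa>0$ depends only on $n$.

(c) (Weierstrass preparation.) Let $U'\subset\C^{n-1}$ be a polydisc and $0<r<r'$. Let $g(z',t)$ be holomorphic on $U'\times\{|t|<r'\}$, with no zeros where $|t|\ge r$. Then $g=e^vW$, where $v$ is holomorphic and $W$ is a monic polynomial in $t$, with coefficients holomorphic on $U'$ and all roots in $\{|t|<r\}$. (For $n=1$, $U'$ is a point.)

\section{Lemmas.}

\begin{lem}\label{L1}
Let $Q_1^{(p)},\dots,Q_q^{(p)}$ $(q\ge N+1,\ p\ge1)$ define moving hypersurfaces. Suppose that their coefficients are locally uniformly bounded and that $\mathcal D(Q_1^{(p)},\dots,Q_q^{(p)})(z_0)\ge\delta>0$ for all $p$. Then, along a subsequence, each $Q_j^{(p)}$ has constant degree and its coefficients converge locally uniformly to those of a form $Q_j$. Moreover, no $N+1$ of the $Q_j(z_0)$ have a nontrivial common zero.
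\end{lem}

\begin{proof}
By Montel's theorem we may assume that for each $j$ either the degree is constant and $Q_j^{(p)}$ converges to some $Q_j$, or the degree tends to infinity. In the second case put $Q_j=0$.

A form of degree $d$ with coefficients bounded by $C$ has modulus at most $C(d+1)^N\max_i|\omega_i|^d$. So in both cases $Q_j^{(p)}(z_0)(\omega)\to Q_j(z_0)(\omega)$ for every unit vector $\omega$ off the coordinate axes. Choosing one such vector $\omega_I$ for each $I$, we get
$$\prod_I\ \sum_{j\in I}|Q_j(z_0)(\omega_I)|^2\ge\delta .$$
By density this holds for arbitrary unit vectors $\omega_I$. Hence no $N+1$ of the $Q_j(z_0)$ have a nontrivial common zero. By (a), none of them is the zero form, so the second case does not occur.
\end{proof}

For $0<c\le1$ consider the compact set
$$X_c=\big\{[y_1:\dots:y_{2N+1}]\ :\ |y_j|\ge c\max_i|y_i|\text{ for at least $N+1$ indices }j\big\}$$
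in $\P^{2N}(\C)$.

\begin{lem}\label{L2}
Let $\Omega\subset\C^n$ be a domain. The holomorphic mappings $g:\Omega\to\P^{2N}(\C)$ which take values in $X_c$ and omit all coordinate hyperplanes form a normal family.
\end{lem}

\begin{proof}
We measure differentials in the Fubini--Study metric. By Ascoli's theorem and an affine change of variable, it suffices to bound $\|g'(0)\|$ for all such $g$ defined near the closed unit ball. Suppose that there is no bound.

For each $k\ge1$, taking $k$-th roots of the coordinates gives $g=\pi_k\circ h$, where $\pi_k[y]=[y_1^k:\dots:y_{2N+1}^k]$ and $h$ is holomorphic with values in $X_{c^{1/k}}$. The differential of $\pi_k$ is bounded. So for each $k$ we can choose such a mapping $h_k$ with $\|h_k'(0)\|\ge k$.

Let $a_k$ maximize $(1-\|z\|)\|h_k'(z)\|$ on the closed ball, and put
$$\rho_k=1/\|h_k'(a_k)\|,\qquad \psi_k(z)=h_k(a_k+\rho_kz).$$
Then $k\rho_k\le1-\|a_k\|$. For $\|z\|\le k/2$ it follows that $1-\|a_k+\rho_kz\|\ge(1-\|a_k\|)/2$, and so $\|\psi_k'(z)\|\le2$. Also $\|\psi_k'(0)\|=1$. A subsequence of $\{\psi_k\}$ therefore converges to a nonconstant holomorphic mapping $\varphi=[\varphi_1:\dots:\varphi_{2N+1}]$ of $\C^n$, with values in $\bigcap_kX_{c^{1/k}}=X_1$.

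The functions $s_j=|\varphi_j|^2/\sum_i|\varphi_i|^2$ are real analytic on $\C^n$, and at each point at least $N+1$ of them equal $\max_js_j$. Thus
$$\prod_I\ \sum_{i,j\in I}(s_i-s_j)^2\equiv0,$$
and one factor vanishes identically. Fix the corresponding $I$ and some $i\in I$. Only $N$ indices lie outside $I$, so at each point the maximum is attained in $I$. Hence $s_i=\max_js_j$ everywhere. The quotients $\varphi_j/\varphi_i$ are then bounded entire functions, and $\varphi$ is constant, a contradiction.
\end{proof}

\begin{lem}\label{L3}
Let $T$ be closed in $D$, with $\Lambda^{2n-1}(T)=0$. Let $Z_p$ $(p\ge1)$ be analytic subsets of $D$, empty or of pure dimension $n-1$, whose areas are uniformly bounded on each compact subset of $D\setminus T$. After passing to a subsequence, there is a closed subset $E\supset T$ of $D$ such that:

1) each compact subset of $D\setminus E$ meets $Z_p$ for only finitely many $p$;

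2) each $a\in D$ is the center of a closed disc, contained in $D$ and in a complex line, whose boundary circle misses $E$.
\end{lem}

\begin{proof}
By Ascoli's theorem we may assume that the $1$-Lipschitz functions $\min\{1,\dist(\cdot,Z_p)\}$ converge locally uniformly on $D$. Let $L$ be the zero set of the limit and put $E=T\cup L$. Then 1) holds.

We claim that $\Lambda^{2n-1}(E)=0$. Let $K\subset L\setminus T$ be compact, and let $A$ bound the areas on a compact neighborhood of $K$ in $D\setminus T$. For small $r>0$, take a maximal set of points $x_1,\dots,x_s\in K$ with mutual distances at least $4r$. For large $p$, the set $Z_p$ meets every $B(x_i,r)$. By (b), it then has area at least $\kappa r^{2n-2}$ in each of the disjoint balls $B(x_i,2r)$. Thus $s\,r^{2n-1}\le Ar/\kappa$. Since the balls $B(x_i,4r)$ cover $K$, letting $r\to0$ gives $\Lambda^{2n-1}(K)=0$. As $L\setminus T$ is a countable union of compact sets, the claim follows.

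The mapping $z\mapsto([z-a],\|z-a\|)$ is smooth from $\C^n\setminus\{a\}$ onto $\P^{n-1}(\C)\times(0,\infty)$, a manifold of real dimension $2n-1$. So the image of $E\setminus\{a\}$ has measure zero, and it misses points with arbitrarily small second coordinate. The fiber over such a point is a circle as in 2).
\end{proof}

\section{Proofs of the Theorems.}

\begin{proof}[{\bf Proof of Theorem \ref{T1}}]
Take a sequence $\{f^{(p)}\}$ in $\mathcal F$ and write $Q_j^{(p)}=Q_j(f^{(p)})$. We do not relabel subsequences.

\smallskip
\noindent{\bf Step 1: Choice of a polydisc.}
By i) and Lemma \ref{L1}, we may assume that $Q_j^{(p)}\to Q_j$, with degrees independent of $p$. From now on we use only the indices $j\le2N+1$. Replacing the forms by fixed powers, we give them a common degree $d$. This preserves ii), iii) and the conclusion of Lemma \ref{L1}.

Let $R$ be the set of $z\in D$ at which some $N+1$ of the $Q_j(z)$ have a nontrivial common zero. It is analytic by (a) and does not contain $z_0$, so $\Lambda^{2n-1}(R)=0$. Let $Z_p$ be the union of the supports of the $2N+1$ divisors $(f^{(p)})^{-1}(H_j(f^{(p)}))$. Apply Lemma \ref{L3} with $T=S\cup R$, and fix the resulting subsequence and set $E$.

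Let $a\in D$. Choose unitary coordinates $(z',t)\in\C^{n-1}\times\C$ centered at $a$ in which the disc of Lemma \ref{L3} is $\{z'=0,\ |t|\le r\}$. For a small polydisc $U'$ about $0$ and a small $\varepsilon\in(0,r)$ we have
\begin{align*}
U&:=U'\times\{|t|<r+\varepsilon\}\Subset D,\\
\Omega&:=U'\times\{r-\varepsilon<|t|<r+\varepsilon\}\Subset D\setminus E .
\end{align*}
We shall show that {\it every subsequence of $\{f^{(p)}\}$ has a further subsequence with admissible representations on $U$ which converge locally uniformly to some $F\not\equiv0$.}

This suffices. Countably many of the polydiscs $U$ cover $D$, and a diagonal subsequence works for all of them. On an overlap, two limits $F$ and $\widetilde F$ satisfy $F\wedge\widetilde F=0$, because any two representations of $f^{(p)}$ do. So the limits define a single meromorphic mapping on $D$.

\smallskip
\noindent{\bf Step 2: An estimate on $\Omega$.}
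Let $F^{(p)}$ be an admissible representation of $f^{(p)}$ on $U$, and put $g_j^{(p)}=Q_j^{(p)}(F^{(p)})$. The compact set $\overline\Omega$ misses $E$, and in particular $R$. After discarding finitely many $p$, the $g_j^{(p)}$ therefore have no zeros on $\Omega$. By compactness of the unit sphere and the convergence $Q_j^{(p)}\to Q_j$, we may also assume that
\begin{equation}\label{gp}
c_1\|F^{(p)}\|^d\le\max_{j\in I}|g_j^{(p)}|\le c_2\|F^{(p)}\|^d\quad\text{on }\Omega
\end{equation}
for all $I$ and $p$, with constants $0<c_1\le c_2$.

Put $c=c_1/c_2$. By \eqref{gp}, at each point of $\Omega$ at most $N$ indices $j$ satisfy $|g_j^{(p)}|<c\max_i|g_i^{(p)}|$. So $[g_1^{(p)}:\dots:g_{2N+1}^{(p)}]$ maps $\Omega$ into $X_c$. By Lemma \ref{L2}, we may assume that these mappings converge locally uniformly to some $g:\Omega\to X_c$.

A point of $X_c$ has at most $N$ zero coordinates. Hence $g(\Omega)\not\subset\{y_\ell=0\}$ for some $\ell\le N+1$. Since $\Omega$ is connected, Hurwitz's theorem shows that $g$ omits this hyperplane. The positive functions $|g_\ell^{(p)}|/\max_j|g_j^{(p)}|$ thus converge locally uniformly to a positive function. With \eqref{gp}, this gives for each compact $K\subset\Omega$ a constant $C_K$ such that
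\begin{equation}\label{key}
\|F^{(p)}\|^d\le C_K\,\big|Q_\ell^{(p)}(F^{(p)})\big|\quad\text{on $K$, for all }p .
\end{equation}
By homogeneity, \eqref{key} remains true when $F^{(p)}$ is multiplied by any zero-free function.

\smallskip
\noindent{\bf Step 3: Normalization.}
By (c), $g_\ell^{(p)}=e^{v_p}W_p$ on $U$, where $W_p$ is monic in $t$, of some degree $m_p$, with roots in $\{|t|<r\}$. Replace $F^{(p)}$ by the admissible representation $e^{-v_p/d}F^{(p)}$. Then
\begin{equation}\label{norm}
Q_\ell^{(p)}(F^{(p)})=W_p\quad\text{on }U.
\end{equation}
The divisor of $W_p$ is a branched covering of $U'$ with $m_p$ sheets, counted with multiplicity, and the projection to $U'$ does not increase area. So its area, counting multiplicities, is at least $m_p\Lambda^{2n-2}(U')$. Since $\ell\le N+1$, condition ii) on $\overline U$ bounds $m_p$. We may assume that $m_p=m$ for all $p$, and then $|W_p|\le(3r)^m$ on $U$.

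By \eqref{key} and \eqref{norm}, the $F^{(p)}$ are uniformly bounded on compact subsets of $\Omega$. By the maximum principle in $t$, they are uniformly bounded on compact subsets of $U$. Montel's theorem gives a subsequence converging locally uniformly on $U$ to a holomorphic mapping $F$. Passing to the limit in \eqref{norm}, we see that $Q_\ell(F)$ is a monic polynomial of degree $m$ in $t$. Hence $F\not\equiv0$, as required.
\end{proof}

\begin{proof}[{\bf Proof of Theorem \ref{T2}}]
In Step 3 above, $g_\ell^{(p)}$ now has no zeros on $U$, so $W_p=1$ and $Q_\ell(F)=1$. Thus $F$ vanishes nowhere, and $f^{(p)}=[F^{(p)}]$ converges locally uniformly on $U$ to the holomorphic mapping $[F]$. The diagonal subsequence of Step 1 therefore converges locally uniformly on $D$.
\end{proof}

\end{document}
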